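# Distributed Automata in the Limit: Beyond the Modal Mu-Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what anonymous asynchronous networks with finitely many messages can compute on finite directed graphs when a node's verdict may depend on its entire infinite history. Even with unbounded memory and arbitrary acceptance conditions, they recognize exactly the level $\Delta_2$ of the alternation-free $\mu$-calculus. Finite-state automata that reach a fixed configuration already attain this power. The bound is due to the combination of asynchrony and one-way links. Synchronous finite-state automata evaluate every alternation-free formula on all directed graphs, in linear time. On connected undirected graphs, asynchronous finite-state automata are equivalent to modal while-programs, and thus evaluate the full $\mu$-calculus.

## 1 Introduction

Many distributed algorithms never announce that they have finished. Their nodes revise a tentative output as information arrives, and the output only has to be correct eventually. This convention is natural in anonymous networks of unknown size. We ask which fixpoint properties can be computed in this way by *distributed automata*, that is, by identical finite-state machines that each see the set of states of their incoming neighbors.

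The connection between these automata and modal logic goes back to Hella et al. [9] and Kuusisto [10]. Reiter [12] proved that asynchronous automata whose state diagrams have no cycles except self-loops are equivalent to the $\mu$-fragment of the backward $\mu$-calculus. In his setting, a node accepts by visiting an accepting state once. This rules out greatest fixpoints from the start, so any extension to more of the $\mu$-calculus must allow verdicts to be withdrawn. The difficulty is that a verdict withdrawn by its originator can survive on a cycle, where each node takes its predecessor's belief as confirmation.

The same difficulty arises for recurrent graph neural networks, whose finite-precision versions are closely related to distributed automata [1]. Bollen et al. [4] evaluate the graded $\mu$-calculus using unbounded counters and a global halting condition. Later work of Bollen and Vansummeren, discussed in [5], avoids the halting condition but still uses counters that grow with the graph. Bonet [5] characterizes a class of converging networks with finitely many limit values by Boolean combinations of reachability formulas. Under two semantic assumptions, called regularity and admissibility, he shows that such networks fail on simple alternation-free formulas.

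Our main result settles the asynchronous case for all acceptance conditions at once. With finitely many messages, a property is recognizable precisely when both it and its complement can be defined by a least fixpoint on top of a greatest fixpoint. The upper bound allows the nodes infinite memory and noncomputable programs. In particular, no acceptance condition extends Reiter's theorem to the full $\mu$-calculus, or even to CTL.

We then show that finite memory is not the cause of this limit. With a common clock, finite-state automata evaluate the whole alternation-free $\mu$-calculus. With two-way links, they evaluate the whole $\mu$-calculus, even asynchronously. Neither construction needs identifiers, port numbers, randomness, or bounds on size or degree.

Several ingredients have precedents. The upper bound uses coverings in the manner of Angluin [2]. Its passage from a finite congruence to a formula is reminiscent of Staiger's theorem on finite-state $\omega$-languages [13]. The corresponding logical level has been studied for regular tree languages in [6]. The synchronous construction measures time by signals of different speeds, a classical technique for cellular automata [11]. The undirected construction combines a synchronizer [3, 8] with the idea, used by Czerner et al. [7], of restarting with fewer leaders after a conflict.

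Section 2 gives the definitions and Section 3 states the results. Sections 4 and 5 prove the two directions of the main theorem. Sections 6 and 7 treat synchronous and undirected networks.

## 2 Preliminaries

Fix a set $\Sigma=\{0,1\}^\ell$ of labels. A *digraph* $G=(V,E,\lambda)$ is finite and nonempty, with $\lambda\colon V\to\Sigma$. It is *undirected* if $E$ is symmetric. If $uv\in E$, then $u$ is a *predecessor* of $v$. A *pointed digraph* $g=(G,v)$ has *root* $v$, and a *property* is a set of pointed digraphs.

Modalities and bisimulations always follow edges backward, toward predecessors. For $a\in\Sigma$, let $a(g_1,\dots,g_n)$ consist of disjoint copies of the $g_i$ and a new root, labeled $a$, whose predecessors are their roots. Every $(G,v)$ is bisimilar to $\lambda(v)\big((G,u)_{uv\in E}\big)$.

**Definition 1 (Machine).** A *machine* consists of

- an arbitrary set $Q$ of states and a finite set $M$ of messages,
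- an initialization $\Sigma\to Q$, a message function $Q\to M$, and a transition function $Q\times 2^M\to Q$, and
- an arbitrary acceptance condition $\mathit{Acc}\subseteq Q^\omega$.

A node *holds* the message associated with its state. The machine is an *automaton* if $Q=M$ and the message function is the identity. A *Muller condition* depends only on the set of states occurring infinitely often.

**Definition 2 (Run, following [12]).** Each edge carries a nonempty queue, which initially contains the initial message of its source. The edge *shows* the first entry of its queue. A *timing* specifies which nodes and edges are active at each time $1,2,\dots$, and activates each of them infinitely often. At each time, three things happen in order.

1. Every active node applies the transition function to its state and the set of messages shown by its incoming edges.
2. The message held by each node is appended to its outgoing queues, unless it is already their last entry.
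3. Every active edge deletes its first entry, unless this is its only entry.

A node *accepts* if its *history*, the sequence of its states after $0,1,2,\dots$ activations, belongs to $\mathit{Acc}$.

Old messages eventually disappear: for every time $t$, from some time on all edges show messages that were held at time $t$ or later.

The *synchronous* timing always activates everything, so that edges always show current messages. A machine *recognizes* the set of pointed digraphs whose root accepts under this timing. Bisimilar nodes have equal synchronous histories, so this property is bisimulation-invariant. The machine is *asynchronous* if acceptance is the same under all timings. A timing is *lossless* if an edge is active only when its target is.

An automaton with a set $F\subseteq Q$ *silently computes* a property $L$ under a timing if every node $v$ eventually stays in a single state, and this state is in $F$ exactly when $(G,v)\in L$.

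A *$\mu$-system* is a finite system of equations $X=\varphi_X$, interpreted by its least solution. The formulas $\varphi_X$ have modal depth at most one. They are built with $\land,\lor,\Diamond,\Box$ from $\top,\bot$, the variables of the system, and possibly negated *parameters*. A *$\nu$-system* is interpreted by its greatest solution. Its variables are the complements of those of the dual $\mu$-system.

A *stratified formula* is a sequence of $\mu$-systems, called *strata*, with a designated variable in the last one. The parameters of a stratum are the label bits and the variables of earlier strata. This is a standard presentation of the alternation-free $\mu$-calculus. Let $\Sigma_m$ be the class of properties definable with $m$ strata, so that $\Sigma_1$ is the $\mu$-fragment. We set
$$\Delta_2=\{L \mid L\text{ and its complement are in }\Sigma_2\}.$$

A bisimulation-invariant map $\theta$ from pointed digraphs onto a finite set is *compositional* if, for some function $f$,
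$$\theta(G,v)=f\big(\lambda(v),\{\theta(G,u)\mid uv\in E\}\big).$$
The *profile* of a stratified formula at $g$ is the set of label bits and variables true at the root of $g$. Profiles are compositional. Indeed, at the root of $a(g_1,\dots,g_n)$, the strata can be solved in turn from $a$ and the set of profiles of the $g_i$.

## 3 Main results

**Theorem 3.** *For every property $L$, the following are equivalent.*

1. *$L$ is recognized by an asynchronous machine.*
2. *Some automaton silently computes $L$ on all digraphs, under all timings.*
3. *$L\in\Delta_2$.*

*Proof.* Clearly (2) implies (1). Proposition 7 shows that (3) implies (1), and Proposition 12 shows that (1) implies both (2) and (3). ∎

As an example, let $L_\infty$ state that there are arbitrarily long walks from a node satisfying $P$ to the root. It is defined by $\nu Y.(\Diamond Y\land\mu X.(P\lor\Diamond X))$, the backward version of the CTL formula $\mathsf{EG\,EF}\,P$. Proposition 13 shows that no asynchronous machine recognizes $L_\infty$, although three states suffice if timings are lossless. Thus message loss, which is irrelevant in the setting of [12], matters here.

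The next two theorems remove asynchrony and one-way links, respectively.

**Theorem 4.** *Every property definable in the alternation-free $\mu$-calculus is silently computed by an automaton on all digraphs under the synchronous timing. On a digraph with $n$ nodes, no state changes after time $O(n)$.*

A *modal program* is a finite flowchart with finitely many variables, which range over sets of nodes and are initially empty. It has tests $X=\emptyset$ and assignments $X:=\varphi$, where $\varphi$ is a modal formula of depth at most one with unrestricted negation. It computes $L$ on $G$ if it halts with $\{v\mid(G,v)\in L\}$ in a designated variable.

**Theorem 5.** *Over connected undirected graphs, the following are equivalent.*

1. *$L$ is recognized by an automaton with a Muller condition.*
2. *Some automaton silently computes $L$ under all timings.*
3. *$L$ is computed by a modal program.*

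*In particular, (2) holds for every formula of the full $\mu$-calculus.*

If states are encoded as unit vectors, a synchronous automaton becomes a recurrent graph neural network with maximum aggregation and features in $\{0,1\}$. Theorems 4 and 5 therefore give networks of fixed precision that reach a fixed point. In particular, the barrier in [5] depends on its additional semantic assumptions.

Theorem 4 is only an inclusion, since synchronous automata also recognize properties outside the $\mu$-calculus [10]. We do not know whether it extends to alternating fixpoints on all digraphs.

## 4 Computing two strata using asynchronous automata

Fix a $\mu$-system whose parameters are the label bits, and let $\rho$ be its profile map. Two pointed digraphs are *$k$-close* if they satisfy the same modal formulas of depth at most $k$ over the label bits and the variables of this system. We use the following observation.

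> $(*)$ Let $L$ be defined by two strata, the first of which is the fixed system. If $g\in L$, then for some $k$, everything $k$-close to $g$ is in $L$.

Indeed, $g$ satisfies a finite approximant of the designated variable. This approximant is a modal formula over the first stratum, and it implies $L$.

**Lemma 6.** *Let $\theta$ be a compositional map whose value determines that of $\rho$. There is an automaton with states $(x,z)$ such that the following holds for every $G$, every timing and every $k$. From some time on, each node $v$ has $x=\rho(G,v)$, and every value it takes for $z$ is $\theta(g)$ for some $g$ that is $k$-close to $(G,v)$.*

*Proof.* The component $x$ is computed as in [12]. It starts with the true label bits, and an active node adds each variable whose right-hand side holds according to its state and the received states. By monotonicity, $x$ stays below the least solution. As $x$ only grows, it stabilizes. As old messages disappear, the limit is closed under the equations. Hence the limit is $\rho(G,v)$.

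The component $z$ lies in the range of $\theta$ and starts with any fixed value. An active node applies the composition function of $\theta$ to its label and the received $z$-values. It adopts the result if this determines the profile $x$. Otherwise it adopts a fixed value that determines $x$, or keeps $z$ if there is none.

Once $x$ has stabilized and every node has been active again, the claim holds for $k=0$. Suppose it holds for $k$, and wait until all older messages have disappeared. An active node $v$ now receives from each predecessor $u$ a value $\theta(g_u)$, where $g_u$ is $k$-close to $(G,u)$. It computes $\theta(g)$ for $g=\lambda(v)\big((g_u)_u\big)$. Compositionality gives $\rho(g)=\rho(G,v)$. Thus the result is adopted, and $g$ is $(k+1)$-close to $(G,v)$. ∎

**Proposition 7.** *Every $L\in\Delta_2$ is recognized by an asynchronous automaton.*

*Proof.* Take formulas with two strata for $L$ and its complement, and merge them stratum by stratum. Apply Lemma 6 to the merged first stratum and the profile $\theta$ of the merged formula. By $(*)$, from some time on $z$ contains the designated variable for $L$ exactly when $(G,v)\in L$. Accept if it eventually always does. ∎

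## 5 Capturing asynchronous machines using two strata

Fix an asynchronous machine recognizing $L$. We first show that $L$ gives rise to finitely many types, which obey local rules. On cyclic digraphs, these rules may have false solutions. We then show that one stratum of additional information excludes all false solutions.

We only need timings of a special form. A *schedule* is a sequence of moves of two kinds. A *step* activates one node. A *flush* activates one edge, at least once, until its queue contains only the current message of its source. Between flushes, an edge keeps showing the same message. A schedule is *fair* if every node steps and every edge is flushed infinitely often. Fair schedules define timings.

Suppose an edge shows $m$ and its source will hold $m$ infinitely often. We can *freeze* the edge by flushing it exactly at those moments. It then shows $m$ forever, without violating fairness. Parts of a digraph joined only by frozen edges evolve independently, so their schedules can be interleaved.

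A message is *recurrent for $g$* if the root of $g$ holds it infinitely often under some fair schedule. Every $g$ has a recurrent message.

A *context* is a pointed digraph $K$ with a chosen node, possibly the root. We form $K[g]$ by adding a disjoint copy of $g$ and an edge from its root to the chosen node. We say that $g$ and $g'$ have the same *type* if $K[g]\in L\iff K[g']\in L$ for every context $K$. Let $\tau(g)$ denote the type of $g$, and $T$ the set of types.

**Lemma 8.** *Pointed digraphs with a common recurrent message have the same type. Hence $|T|\le|M|$. The map $\tau$ is compositional, and membership of $(G,v)$ in $L$ depends only on $\lambda(v)$ and $\{\tau(G,u)\mid uv\in E\}$.*

*Proof.* Let $m$ be recurrent for $g$ and $g'$. In $K[g]$, follow a witnessing schedule of $g$ until its root holds $m$. Flush the connecting edge and freeze it. Then interleave the rest of this schedule with a fixed fair schedule of $K$. Doing the same in $K[g']$ gives the root of $K$ the same history. Since the machine is asynchronous, $K[g]\in L\iff K[g']\in L$.

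The map $\tau$ is bisimulation-invariant because $L$ is. Replacing one $g_i$ in $a(g_1,\dots,g_n)$ by a pointed digraph of the same type is a replacement inside a context. This remains so if the whole is placed in a further context. The replacement therefore preserves both membership in $L$ and the type. We can thus replace every $g_i$ by a fixed representative of its type, and then remove duplicates by bisimulation invariance. ∎

Let $f$ be the composition function of $\tau$. A *marking* of a digraph is a map $\sigma\colon V\to T$ such that
$$\sigma(v)=f\big(\lambda(v),\{\sigma(u)\mid uv\in E\}\big)\quad\text{for all }v.$$
The *true marking* is $v\mapsto\tau(G,v)$.

A *pattern* is a finite labeled tree, directed toward its root, in which some nodes have additional incoming edges without a source. We call these edges *ports*. If pointed digraphs are plugged into the ports, the type of the result depends only on their types. A pattern thus *evaluates* types at its ports to a type at its root.

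A *scheme* is a finite family $(C_p)_{p}$ of patterns with roots $r_p$, in which each port $h$ is assigned an index $\pi(h)$ of the family. The digraph of the scheme is obtained by making $r_{\pi(h)}$ the source of $h$.

The next lemma says that a self-confirming assignment of types is correct, provided that each pattern can be led to believe in its assigned type without reading its ports.

**Lemma 9.** *Consider a scheme with digraph $\Gamma$, and types $t_p$ such that the following hold for every $p$.*

1. *$C_p$ evaluates the types $t_{\pi(h)}$ at its ports to $t_p$.*
2. *Some finite schedule of $C_p$, in which no node with a port steps, leaves $r_p$ holding a message $m_p^0$ that is recurrent for a pointed digraph $g_p^0$ of type $t_p$.*

*Then $\tau(\Gamma,r_p)=t_p$ for every $p$.*

*Proof.* A configuration of $C_p$ consists of its states and the messages shown by its internal edges. Let $c_p^0$ be the configuration reached in (2).

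For $k\ge1$, start in $c_p^{k-1}$, let each port $h$ show $m_{\pi(h)}^{k-1}$ forever, and schedule the nodes and internal edges fairly. Call this run $R_p^k$. Choose a message $m_p^k$ that the root holds infinitely often in $R_p^k$, and a configuration $c_p^k$ of this run in which it does so. The part of $R_p^k$ leading to $c_p^k$ is *stage $k$*. The schedule in (2) is stage $0$.

Let $g_p^k$ be $C_p$ with a separate copy of $g_{\pi(h)}^{k-1}$ plugged into each port $h$. By (1), it has type $t_p$. We claim that under some fair schedule, its root holds $m_p^0,\dots,m_p^k$ in this order, possibly with other messages in between, and holds $m_p^k$ infinitely often.

For $k=0$, this is (2). For $k\ge1$, first perform stage $0$ in $C_p$. Then, for $j=1,\dots,k$, advance the digraph at each port $h$ along its inductively given schedule until its root holds $m_{\pi(h)}^{j-1}$, flush the ports, and perform stage $j$. Finally, freeze the ports, and continue $R_p^k$ together with the schedules of the plugged digraphs. This proves the claim. In particular, $m_p^k$ is recurrent for a pointed digraph of type $t_p$.

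Since $M$ is finite, there are $k<l$ with $m_p^k=m_p^l$ for all $p$. Build a digraph $H$ from copies $C_{p,j}$ of $C_p$, for $k<j\le l$. The source of port $h$ in $C_{p,j}$ is the root of $C_{\pi(h),j-1}$, where the index $k$ is read as $l$. Forgetting $j$ gives a bisimulation between $H$ and $\Gamma$.

Schedule $H$ as follows. Perform stage $0$ in all copies. For $i=1,\dots,l$, first flush the ports of all copies with $j\ge i$, and then perform stage $i$ in these copies. At the time of the flush, the sources of these ports have completed exactly the stages up to $i-1$, so they hold the required messages.

Afterward, $C_{p,j}$ is in configuration $c_p^j$, and its ports show the messages $m_{\pi(h)}^{j-1}$. Let it continue $R_p^j$ forever, and freeze all ports. Freezing is possible for $j=k+1$ as well, because $m_p^k=m_p^l$ for all $p$. Hence $m_p^l$ is recurrent for the root of $C_{p,l}$ in $H$. By Lemma 8, this root has type $t_p$, and so does $(\Gamma,r_p)$. ∎

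Let $W\subseteq T\times T$. We say that $g$ *carries* $(t,t')$ *over $W$* if $g$ is bisimilar to some $(H,x)$ with two markings $\sigma,\sigma'$ such that $(\sigma(y),\sigma'(y))\in W$ for all nodes $y$, and $(\sigma(x),\sigma'(x))=(t,t')$. Neither marking has to be the true one.

**Lemma 10.** *Let $W$ be symmetric. Suppose that each $(t,t')\in W$ is carried over $W$ by a pointed digraph of type $t$. Then $t=t'$ for all $(t,t')\in W$.*

*Proof.* For $p=(t,t')\in W$, choose $(H,x)$ of type $t$ with witnessing markings $\sigma,\sigma'$. The synchronous run on $H$ is reproduced by a fair schedule that alternately steps all nodes and flushes all edges. Choose a time $n$ at which $x$ holds a message that it holds infinitely often in this run.

Let $C_p$ be the backward unraveling of $(H,x)$ to depth $n$. A node at depth $n$ gets one port for each predecessor $y$ of the node it represents. Give this port the index $(\sigma'(y),\sigma(y))$, which lies in $W$ by symmetry. Since $\sigma$ and $\sigma'$ are markings, we have:

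> $(**)$ $C_p$ evaluates the second components of its port indices to the first component of $p$, and their first components to the second component of $p$.

The pattern $C_p$ satisfies condition (2) of Lemma 9 for the type $t$. Indeed, for $i=1,\dots,n$, step all nodes of depth at most $n-i$ and then flush all internal edges. This brings the root to the state that $x$ has at time $n$.

Let $D_p$ be $C_p$ with a copy of $C_{\pi(h)}$ plugged into each port $h$. The same schedule works for $D_p$. Applying $(**)$ twice shows that $D_p$ evaluates the first components of its port indices to the first component of $p$. Thus Lemma 9 applies to the scheme $(D_p)$.

At each root, the digraph of this scheme is bisimilar to the digraph $\Gamma$ of the scheme $(C_p)$. So $\tau(\Gamma,r_p)$ is the first component of $p$, for every $p$. But evaluating $C_p$ on these true types gives the second component of $p$, by $(**)$. The two components are therefore equal. ∎

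The existence of markings can be expressed by greatest fixpoints in a standard way. Write $\nabla\mathcal X$ for $\bigwedge_{X\in\mathcal X}\Diamond X\land\Box\bigvee_{X\in\mathcal X}X$, and identify each label with the formula that describes it.

**Lemma 11.** *Let $I$ be finite, let $F\colon\Sigma\times2^I\rightharpoonup I$ be a partial function, and let $B_i$, for $i\in I$, be bisimulation-invariant parameters. Consider the $\nu$-system*
$$X_i=B_i\land\bigvee_{F(a,J)=i}\big(a\land\nabla\{X_j\mid j\in J\}\big).$$
*Then $X_i$ holds at $g$ exactly when $g$ is bisimilar to some $(H,x)$ with a map $\kappa$ from nodes to $I$ such that $\kappa(x)=i$ and, for every node $y$,*
$$(H,y)\in B_{\kappa(y)}\quad\text{and}\quad\kappa(y)=F\big(\lambda(y),\{\kappa(u)\mid u\text{ a predecessor of }y\}\big).$$

*Proof.* Given $\kappa$, the sets $\kappa^{-1}(i)$ form a post-fixpoint on $H$, so $X_i$ holds at $x$ and hence at $g$.

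Conversely, let $H$ consist of the pairs $(v,i)$ such that $X_i$ holds at the node $v$ of $g$. For each pair, choose a set $J$ witnessing the disjunction. Its predecessors are the pairs $(u,j)$ in $H$ with $uv\in E$ and $j\in J$. The first projection is a bisimulation, and the second is the required map. ∎

**Proposition 12.** *The property $L$ is in $\Delta_2$, and some automaton silently computes it under all timings.*

*Proof.* For each $W\subseteq T\times T$, apply Lemma 11 with $I=W$, with trivial parameters, and with $f$ acting on both components. This gives variables expressing "carries $p$ over $W$". The duals of all these systems together form our first stratum. Let $\rho$ be its profile map.

For $t\in T$, let $B_t$ hold at $g$ if some pointed digraph of type $t$ has profile $\rho(g)$. This is a Boolean combination of label bits and first-stratum variables. Apply Lemma 11 again, with $I=T$, $F=f$ and the parameters $B_t$. Call the resulting variables $Y_t$. We claim that $Y_t$ holds at $g$ exactly when $\tau(g)=t$.

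If $\tau(g)=t$, the true marking is a witness. Conversely, let $(H,x)$ and a marking $\sigma$ witness $Y_t$, and let $\sigma'$ be the true marking of $H$. Every node $y$ satisfies both $B_{\sigma(y)}$ and $B_{\sigma'(y)}$. Let $W$ consist of all pairs $(\sigma(y),\sigma'(y))$ and their reverses. Each $(s,s')\in W$ is then carried over $W$ by some $(H,y)$ that satisfies $B_s$. Hence some pointed digraph of type $s$ has the same profile as $(H,y)$, and therefore also carries $(s,s')$ over $W$. Lemma 10 gives $\sigma=\sigma'$, which proves the claim.

By Lemma 8, both $L$ and its complement are disjunctions of formulas $a\land\nabla\{Y_t\mid t\in S\}$. Add these two disjunctions as equations to the $\nu$-system, and dualize. The result is a second stratum that defines both the complement of $L$ and $L$ itself. So $L\in\Delta_2$.

Finally, let $\theta(g)$ consist of $\rho(g)$, $\tau(g)$ and the truth value of $g\in L$. This map is compositional. Observation $(*)$ applies to $L$, to its complement, and to the complement of each $Y_t$. Thus, for each $(G,v)$ and all large $k$, every $g$ that is $k$-close to $(G,v)$ has $\theta(g)=\theta(G,v)$. In the automaton of Lemma 6, node $v$ therefore eventually stays in the state $(\rho(G,v),\theta(G,v))$. ∎

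**Proposition 13.** *No asynchronous machine recognizes $L_\infty$. Some automaton with three states and a Muller condition accepts exactly $L_\infty$ under every lossless timing.*

*Proof.* Suppose an asynchronous machine recognizes $L_\infty$. Whether $K[g]\in L_\infty$ depends on $g$ only through two facts: whether $g\in L_\infty$, and whether its root is reachable from a $P$-node. Thus $L_\infty$ is a single type $t$. The pointed digraphs outside $L_\infty$ whose root is reachable from a $P$-node form a type $t'$, and a one-node context shows that $t\neq t'$.

We have $f(a,\{t\})=t$ and $f(a,\{t'\})=t'$. So both constant maps are markings whenever every node has exactly one predecessor. A $P$-node with a self-loop has type $t$. A $P$-node whose only predecessor is a non-$P$-node with a self-loop has type $t'$. Hence $W=\{(t,t'),(t',t)\}$ contradicts Lemma 10.

For lossless timings, use states $0$, $1$ and $\star$. The $P$-nodes start in $\star$ and the others in $0$. A node moves from $0$ to $\star$ when it receives a nonzero state. From a nonzero state, it moves to $\star$ if it receives $\star$, and to $1$ otherwise. It accepts if it visits $\star$ infinitely often.

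Exactly the nodes reachable from a $P$-node become nonzero, and each of them visits $\star$. If no cycle of such nodes leads to $v$, induction along the resulting acyclic graph shows that $v$ visits $\star$ finitely often. Otherwise, note that under a lossless timing, every $\star$ in a queue is eventually read by the target, which then has $\star$ in all its outgoing queues. So $\star$ travels around the cycle forever and reaches $v$ infinitely often. ∎

## 6 Computing alternation-free fixpoints using synchronous automata

We now prove Theorem 4. The automaton repeatedly erases its values and recomputes the strata in order, with geometrically growing time budgets. No node can count to these budgets. Instead, a computation that exhausts its budget serves as the clock for the next attempt.

Fix a finite set of *tracks*. A *circuit* on a set $A\subseteq V$ has a gate $(v,X)$ for each $v\in A$ and each track $X$. A gate is a *source*, an $\lor$-gate or an $\land$-gate. The *description* of a non-source gate at $v$ gives its kind and two sets of tracks. Its inputs are the gates of $v$ on the first set, and the gates of all predecessors of $v$ in $A$ on the second. Every $\land$-gate must have an input.

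Exactly the sources have *rank* $0$. Another gate has rank at most $r+1$ if some input (for $\lor$) or every input (for $\land$) has rank at most $r$. All remaining gates have infinite rank. A gate of finite rank $r>0$ has an input of rank exactly $r-1$.

**Lemma 14.** *For every $S\ge4$, there is a finite-state subroutine that behaves as follows under the synchronous timing, for every $w\ge1$ and every circuit. Assume that:*

- *the subroutine is idle everywhere at time $w-1$;*
- *the sources receive three distinguishable prompts at times $w$, $2w$ and $3w$, and there are no other prompts up to time $Sw$;*
- *during $[w,3w)$, the state of each node shows whether it is in $A$, and each node of $A$ can compute its descriptions from its state and the received states.*

*Then:*

1. *Exactly the gates of rank at most $w$ become busy, and they do so during $[w,3w)$.*
2. *Each gate of rank exactly $w$ announces the number $s$ to its node at time $sw$, for $4\le s\le S$. There are no other announcements.*
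3. *The subroutine is idle everywhere at time $Sw+1$.*

*Proof.* There are finitely many signals, each with a fixed delay:

| Signal | Emitted by sources at | Delay | Due at rank $r$ at |
|---|---|---|---|
| head | $w$ | $2$ | $w+2r$ |
| probe | $2w$ | $1$ | $2w+r$ |
| tick $s$, for $4\le s\le S$ | $3w$ | $s-3$ | $3w+(s-3)r$ |

A signal received at time $t$ is due at time $t$ plus its delay. The gate then emits it by raising a flag for one round. A busy gate stores its description, displays which signals it has already emitted, and becomes idle after handling the last one. Sources become busy at their first prompt.

An idle gate receives the head when some input emits it, provided, for an $\land$-gate, that all inputs have emitted it by then. It is busy from the next round on. A busy $\lor$-gate receives each other signal when an input first emits it. A busy $\land$-gate receives it at the first time when no busy input still has to emit it.

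There is one exception. If the head and the probe are due simultaneously, the gate emits nothing, and instead announces $s$ when tick $s$ is due. All these rules need only finite memory and the set of received states.

We verify the last column of the table by induction on $r\le w$. For $r\geq 1$, the earliest inputs of an $\lor$-gate of rank $r$ have rank $r-1$, as do the latest inputs of an $\land$-gate of rank $r$. The gate therefore receives the head at time $w+2r-2$, and is busy from time $w+2r-1$. This is no later than the time $2w+r-1$ at which rank $r-1$ emits the probe. Hence it receives every signal exactly when rank $r-1$ emits it.

The head and the probe coincide exactly for $r=w$. So the head goes no further, and tick $s$ is announced at time $3w+(s-3)w=sw$. No head is emitted after time $3w-2$, and no gate becomes idle before time $3w$. Thus no gate is triggered twice. The last signal is due by time $Sw$. ∎

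*Proof of Theorem 4.* Let the formula have $m$ strata. After adding variables, every right-hand side is a constant, a possibly negated parameter, or one of $Y\lor Z$, $Y\land Z$, $\Diamond Y$, $\Box Y$, with $Y,Z$ in the same stratum. The tracks are the variables and one extra track $\circ$. Each node stores its label, a truth value for each variable, and a flag *awake*.

Put $b=m+2$ and $S=3\cdot4^{2b-1}$. *Wave $j$* is a call of Lemma 14 with $w=4^j$. It uses copy $j\bmod 2b$ of the subroutine, which is idle again before wave $j+2b$ starts. The intervals $[4^j,3\cdot4^j]$ are pairwise disjoint.

*Attempt $k$* consists of the waves $kb+i$ for $0\le i<b$. It has a set $O_k$ of *origins*, with $O_0=V$. In each of its waves, the sources are the gates $(v,\circ)$ with $v\in O_k$. Every other gate $(v,\circ)$ is an $\lor$-gate over the $\circ$-gates of the predecessors.

- The wave with $i=0$ runs on $A=V$, using only track $\circ$. A node whose gate becomes busy wakes up and resets all its truth values to false. The set $A_k$ of awake nodes thus consists of the nodes at distance at most $4^{kb}$ from $O_k$.
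- The wave with $1\le i\le m$ runs on $A_k$ and evaluates stratum $i$. A node $v$ sets $X$ to true when $(v,X)$ becomes busy.
- The wave with $i=m+1$ is like the first, but sends the nodes it reaches to sleep. Its budget is larger, so it reaches all of $A_k$.

In the wave for stratum $i$, every gate $(v,\circ)$ has finite rank and serves as the constant true. An $\lor$-gate without inputs serves as false, and also fills the unused tracks. For a variable $X$ of this stratum, the gate $(v,X)$ depends on the equation for $X$.

- For a constant or a parameter literal, it is an $\lor$-gate with input $(v,\circ)$ if the right-hand side is true according to the stored values. Otherwise it is false.
- For $Y\lor Z$ or $Y\land Z$, it is the corresponding gate over $(v,Y)$ and $(v,Z)$.
- For $\Diamond Y$, it is an $\lor$-gate over the $Y$-gates of the awake predecessors. It also has input $(v,\circ)$ if some sleeping predecessor stores $Y$ as true.
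- For $\Box Y$, it is false if some sleeping predecessor stores $Y$ as false. Otherwise it is an $\land$-gate over $(v,\circ)$ and the $Y$-gates of the awake predecessors.

These descriptions do not change during the interval required by the lemma.

Let $O_{k+1}$ be the set of nodes that own a gate of rank exactly $4^j$ in some wave $j=kb+i$ with $i\le m$. Such a node needs prompts at the times $c\cdot4^{j'}$, where $c\in\{1,2,3\}$ and $j'$ is a wave of attempt $k+1$. These are precisely the times at which its gate announces $s=c\cdot4^{j'-j}$, and $4\le s\le S$. The number $s$ and the announcing copy determine which prompt is meant. The prompts of attempt $0$ come from a bounded counter, which then stops. Altogether, this defines a finite-state automaton.

*Termination.* All finite ranks are $O(n)$. Hence $O_{k+1}$ is empty as soon as $4^{kb}$ exceeds a constant multiple of $n$. By time $O(n)$, all subroutines are idle for good and all nodes are asleep.

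*Correctness.* Let $k(v)$ be the last attempt in which $v$ is awake. Suppose $uv\in E$ and $u\in A_k$. Either $v\in A_k$, or $u$ is at distance exactly $4^{kb}$ from $O_k$. In the latter case $u\in O_{k+1}$, so $v\in A_{k+1}$. Thus $k(u)\le k(v)$, and the set $U_k=\{v\mid k(v)\le k\}$ is closed under predecessors.

We show by induction on $k$ that the final values on $U_k$ are correct. The nodes of $U_k\setminus A_k$ are covered by the induction hypothesis. For the others, consider the strata in order during attempt $k$.

No node of $U_k$ belongs to $O_{k+1}$. So in the wave for the current stratum, with budget $w$, no gate in $U_k$ has rank $w$. As the inputs of these gates also lie in $U_k$, none has a finite rank above $w$. Exactly the gates of finite rank therefore become busy.

Consequently, the wave computes the least solution of the stratum on $U_k\cap A_k$, with the earlier strata and the nodes of $U_k\setminus A_k$ fixed at their true values. The true values solve this restricted system, so the computed values lie below them. By monotonicity, the computed and fixed values together then form a pre-fixpoint on $U_k$, so they also lie above the true values. ∎

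## 7 Computing arbitrary fixpoints on undirected graphs

*Proof of Theorem 5.* Clearly (2) implies (1).

To see that (1) implies (3), represent a synchronous configuration by one set variable per state. A modal program can compute the next configuration and test two configurations for equality. It runs two copies of the automaton, one twice as fast as the other, until they coincide after a positive number of steps. It then traverses the resulting cycle once, records the states visited by each node, and evaluates the Muller condition. A modal program can also evaluate any formula of the $\mu$-calculus, by nested iteration.

It remains to prove that (3) implies (2). Let $s_i(v)$ record the label of $v$, its membership in the program variables, and the program counter after $i$ steps. For suitable functions $\beta$ and $\gamma$ on finite sets,
$$s_{i+1}(v)=\gamma\Big(s_i(v),\ \{s_i(u)\mid uv\in E\},\ \bigvee_{u\in V}\beta(s_i(u))\Big).$$
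We must replace the global disjunction by local communication. A set of *leaders* will collect it. Whenever the leaders disagree, some of them resign and the simulation restarts.

*Counters.* We use counters that start at $0$ and obey the following rule: a node increases its value from $x$ to $x+1$ only if all received messages show values at least $x$. Edges are symmetric and queues preserve order, so a node with value $x$ only receives values in $\{x-1,x,x+1\}$. It therefore suffices to store such counters modulo $3$.

*Epochs.* The first counter is the epoch. Initially all nodes are leaders. A node in epoch $e$ advances, as soon as the rule permits, if it has resigned in this epoch or receives a message of epoch $e+1$. It then resets everything except its label, its epoch and its leader status. By connectivity and induction on $e$, an epoch entered by one node is eventually entered by all.

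A node performs the work described next only when all received messages belong to its own epoch. The counter rule thus applies separately within each epoch.

*Distances.* The second counter computes the distance from the leaders of the epoch. Leaders are *done* at value $0$. Any other node increases its counter whenever the rule permits, until it is done. It becomes done on moving to $j+1$ if some neighbor is shown as done at $j$.

By induction, a node is done exactly when its counter equals its distance. A node with the smallest counter among those not yet done can always eventually advance. So all nodes finish if there is a leader and the epoch is not interrupted. A node waits until it and all its neighbors are done. It can then recognize messages from its *parents* and *children*, the neighbors whose distance is smaller or larger by one.

*Simulation.* The third counter is the step number $i$. Unless its current state $s_i(v)$ is halting, node $v$ computes the following bits in order, each as soon as the required values are shown:
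$$\begin{aligned}
\mathit{up}_i(v)&=\beta(s_i(v))\lor\bigvee_{u\text{ child}}\mathit{up}_i(u),\\
\mathit{down}_i(v)&=\begin{cases}\mathit{up}_i(v)&\text{if }v\text{ is a leader},\\ \bigvee_{u\text{ parent}}\mathit{down}_i(u)&\text{otherwise},\end{cases}\\
\mathit{err}_i(v)&=\lnot\mathit{down}_i(v)\land\Big(\bigvee_{u\text{ neighbor}}\mathit{down}_i(u)\lor\bigvee_{u\text{ child}}\mathit{err}_i(u)\Big).
\end{aligned}$$
A leader with $\mathit{err}_i=1$ resigns and does no further work in this epoch. Any other node computes $s_{i+1}(v)$, using $\mathit{down}_i(v)$ in place of the global disjunction, and advances to step $i+1$. This respects the counter rule, since it has seen $\mathit{down}_i$ from all neighbors. Each node displays the data of its current and previous steps, so values remain available as long as a neighbor needs them.

*A leader always remains.* Suppose some leader resigns in an epoch, and let $i$ be the largest step number at which this happens. Its error bit traces back to a node with $\mathit{down}_i=1$, and hence to a leader $v$ with $\mathit{down}_i(v)=1$. This leader did not resign before step $i$, since it took part in that step. It does not resign at step $i$, by the definition of $\mathit{err}_i$. It does not resign at a later step, by the choice of $i$.

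The first node to enter a new epoch must have resigned. The sets of leaders therefore decrease strictly while remaining nonempty. So there is a last epoch, and nobody resigns in it.

*The last epoch is correct.* Suppose all states $s_i(v)$ in this epoch are correct and not halting. Then all bits $\mathit{up}_i$ are eventually computed, from the most distant nodes toward the leaders. They are followed by all bits $\mathit{down}_i$ and all bits $\mathit{err}_i$.

If $\mathit{down}_i$ were not constant, some node with value $0$ would have a neighbor with value $1$, and would set its error bit. All its ancestors also have value $0$, so the error would reach a leader, which would resign. Hence $\mathit{down}_i$ is constant. Every node is a leader or a descendant of one, so this constant is the global disjunction. Thus all states $s_{i+1}(v)$ are correct.

By induction, all nodes reach the halting step of the program with the correct output, and no state changes afterward. ∎
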